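\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\U}{\mathsf{U}}
\renewcommand{\AA}{\mathscr{A}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\RsHom}{\mathbf{R}\mathscr{H}om}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\cone}{\operatorname{cone}}
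\newcommand{\fib}{\operatorname{fib}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\add}{\mathsf{add}}

\begin{document}
\title{Tilting bundles on orders and the decomposition of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth projective variety carries an order with a tilting bundle,
after multiplication by projective spaces, if and only if its diagonal decomposes
in $K$-theory. In particular such orders exist on varieties which are not
rationally connected, and on varieties with infinite fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is algebraically closed, of any characteristic.
A \emph{coherent algebra} on a projective variety $Y$ is a sheaf of
$\O_Y$-algebras $\Lambda$ which is coherent as an $\O_Y$-module, and
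$\modu\Lambda$ is its category of coherent left modules. An \emph{order} is a
coherent subalgebra of a matrix algebra ${\rm M}_r(k(Y))$ which spans it over $k(Y)$.

Beilinson's tilting bundle on $\P^d$ \cite{Be} and the tilting bundles on weighted
projective lines \cite{GL} have a common generalization: Iyama and Lerner \cite{IL}
constructed tilting bundles on the Geigle-Lenzing orders on $\P^d$, which describe
the spaces studied in \cite{HIMO}. Lerner and Oppermann \cite{LO} treated such
orders on other varieties, starting from tilting objects on the variety and on the
strata of the ramification divisor. This leaves open the basic question of which
varieties carry an order with a tilting bundle at all.

For the trivial order $\O_Y$ a restrictive answer is expected. Orlov conjectured
that a variety with a full exceptional collection is rational. Lin, Zhang and Zhang
\cite{LZZ} recently found unirational counterexamples with tilting bundles, and
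conjectured that rational connectedness is still necessary.
In this paper we answer the question for orders, up to products with projective
spaces. The answer is of a different kind: the only obstruction lies in $K$-theory.

An object $T\in\D^{\rm b}(\modu\Lambda)$ is \emph{tilting} if it satisfies
\begin{itemize}
\item the rigidity condition $\Hom(T,T[i])=0$ for $i\neq0$, and
\item the generation condition $\thick T=\D^{\rm b}(\modu\Lambda)$.
\end{itemize}
We call it a \emph{tilting bundle} if it is a locally projective $\Lambda$-module.
A smooth projective variety $X$ has \emph{decomposable diagonal} if $[\O_\Delta]$
lies in the image of $K_0(X)\otimes K_0(X)\to K_0(X\times X)$.

\begin{theorem}[Theorem \ref{main}]
A smooth projective variety $X$ has decomposable diagonal if and only if, for some
$m$ and $n$, there is an order on $X\times\P^m\times\P^n$ which has a tilting bundle.
\end{theorem}

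The condition holds for many varieties that are far from rational. So the analogue
for orders of the conjecture in \cite{LZZ} is false.

\begin{theorem}[Section \ref{examples}]\label{intro2}
Over $\mathbb{C}$ there are orders with a tilting bundle and a full exceptional
collection on
\begin{itemize}
\item[(a)] smooth projective varieties whose maximal rationally connected quotient
is of general type, of any given even dimension;
\item[(b)] a smooth projective variety whose fundamental group is the infinite
triangle group of type $(2,3,7)$.
\end{itemize}
\end{theorem}

Our orders have finite global dimension. Unlike Geigle-Lenzing orders they are not
locally free over the centre, and we do not claim that their global dimension is the
dimension of the variety. We prove nothing about the conjecture for $\O_Y$ itself.

The closest earlier result is a theorem of Efimov \cite{Ef}: if the diagonal is
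decomposable, then $\D^{\rm b}(X)$ embeds in a category with a full exceptional
collection. We prove the refinement that we need in Proposition \ref{directed}.
The complement $\KK$ of this embedding is an abstract category, and the problem is to
cancel every copy of $\D^{\rm b}(X)$ in the derived category of an order against a
copy of $\KK$. Contracting a copy of $X$ to a point, and resolving the point
non-commutatively, produces one copy of $\KK$, but the variety being contracted
contains further copies of $\D^{\rm b}(X)$. The key observation is that a
$\P^d$-bundle over $X\times\P^1$, where $d=\dim X$, can have arbitrarily many
contractible sections over $X$, while it contains only $2d+2$ copies of
$\D^{\rm b}(X)$. This gives a surplus of copies of $\KK$ (Section \ref{contractions}),
which we transfer to $X\times\P^m$ in Section \ref{construction}.

We use gluing of categories as in \cite{KL,Or}. The relation between
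non-commutative resolutions of cones and Grothendieck groups was studied in
\cite{DITV}, and our last step is a variant of the syzygy construction of \cite{DIITW}.

\section{Tilting bundles on orders}

\begin{theorem}\label{main}
For a smooth projective variety $X$ the following are equivalent.
\begin{itemize}
\item[(a)] $X$ has decomposable diagonal.
\item[(b)] For some $m,n$ there is an order on $X\times\P^m\times\P^n$ with a tilting
bundle and a full exceptional collection.
\item[(c)] For some $m,n$ there is an order on $X\times\P^m\times\P^n$ with a tilting object.
\end{itemize}
\end{theorem}

Clearly (b) implies (c). In this section we prove that (c) implies (a), and we reduce
(b) to the existence of a certain exceptional collection.

\subsection{Gluing}

Categories and functors are dg enhanced. Tensor products, restrictions and direct
images are derived, and pushouts and fibre products are homotopy ones.
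Endomorphisms are composed so that $\End_\Lambda(\Lambda)=\Lambda$. In a
semiorthogonal decomposition $\langle\AA_1,\ldots,\AA_t\rangle$ there are no morphisms
from right to left, and $\pr_a$ is the projection to $\AA_a$. We call a category
\emph{exceptional} if it has a full exceptional collection. A \emph{directed algebra}
is a finite dimensional algebra given by an acyclic quiver with relations.

We use the following standard facts on smooth proper categories \cite{TV,Or}.
Functors between them have both adjoints, dg modules with finite dimensional
cohomology are representable, and the class is closed under semiorthogonal components
and gluing. A \emph{localization} is a functor with a fully faithful adjoint. If its
kernel and its target are exceptional, then so is its source.
A coherent algebra $\Lambda$ is \emph{smooth} if its category of perfect complexes is
smooth. This category is proper, so by representability it then equals
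$\D(\Lambda):=\D^{\rm b}(\modu\Lambda)$.

Given a decomposition $\langle\alpha_1\AA,\ldots,\alpha_t\AA\rangle$ with $\alpha_a$
fully faithful, mutate each component to the left through all earlier ones.
The projections of the resulting \emph{dual decomposition} are the right adjoints of
the $\alpha_a$.

For a functor $\gamma\colon\BB\to\AA$, let $\G(\gamma)$ be the category of triples
$(a,b,\gamma b\to a)$. It is glued from $\AA$ and $\BB$. Up to equivalence it does not
change if $\gamma$ is composed with an autoequivalence.

\begin{lemma}\label{sorting}
Let $\AA=\langle\AA_1,\ldots,\AA_t\rangle$ and
$\gamma=(\gamma_a)\colon\BB_1\times\cdots\times\BB_t\to\AA$. Then $\G(\gamma)$ has a
semiorthogonal decomposition with components $\G(\pr_a\gamma_a)$, $1\le a\le t$.
\end{lemma}

\begin{proof}
By induction we may assume $t=2$. The triples with $a\in\AA_1$ and $b\in\BB_1$ form a
subcategory equivalent to $\G(\pr_1\gamma_1)$. The triples with $b\in\BB_2$ for which
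$\pr_1\gamma b\to\pr_1a$ is invertible form a subcategory equivalent to
$\G(\pr_2\gamma_2)$, since $a$ is then the pushout of
$\gamma b\leftarrow\pr_2\gamma b\to\pr_2a$. Morphisms from such a triple to a triple
$(a',b')$ of the first kind form the complex
$\fib(\RHom(a,a')\to\RHom(\gamma b,a'))=0$. The two subcategories contain $\AA_1$,
$\AA_2$, the $(0,b_1)$ and the $(\gamma b_2,b_2)$, so they generate.
\end{proof}

\begin{definition}
A smooth coherent algebra $\Lambda$ is \emph{good} if $H^i(\Lambda)=0$ for $i>0$ and
$A=H^0(\Lambda)$ has finite global dimension. Its \emph{acyclic part} is
\[\Q(\Lambda):=\{G\in\D(\Lambda)\mid\RG(G)=0\}.\]
\end{definition}

In this case $\D(\Lambda)=\langle\Q(\Lambda),\thick\Lambda\rangle$, and the projection
to $\Q(\Lambda)$ is $\tau_\Lambda G=\cone(\Lambda\otimes_A\RG(G)\to G)$.
Let $\Lambda_1,\Lambda_2$ be good and let $N$ be a coherent bimodule with
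$H^{>0}(N)=0$. A module over the triangular algebra below is a pair $(G_1,G_2)$ with a
map $N\otimes_{\Lambda_2}G_2\to G_1$, and it is acyclic if and only if $G_1$ and $G_2$
are. Hence this algebra is good, and
\begin{equation}\label{triangular}
\Q\begin{bmatrix}\Lambda_1&N\\0&\Lambda_2\end{bmatrix}\simeq
\G\big(\tau_{\Lambda_1}(N\otimes_{\Lambda_2}-)\colon\Q(\Lambda_2)\to\Q(\Lambda_1)\big).
\end{equation}

\subsection{Proof of the necessity}

Call a smooth proper category \emph{cellular} if its identity functor is a finite
iterated cone of functors of the form $E\otimes_k\RHom(F,-)$. Exceptional categories
are cellular, and so are the derived categories of finite dimensional algebras of
finite global dimension. A category with a semiorthogonal decomposition is cellular
if and only if all components are, since its identity is an iterated extension of the
projections.

The objects $E\boxtimes F$ generate a dense triangulated subcategory of
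$\D(\O_{X\times X})$. By Thomason's theorem \cite{Th}, an object lies in a dense
subcategory if and only if its class comes from the $K_0$ of that subcategory.
So $X$ has decomposable diagonal if and only if $\D(\O_X)$ is cellular.

\begin{proposition}\label{necessity}
If an order $\Lambda$ on a smooth projective variety $Y$ has a tilting object $T$,
then $Y$ has decomposable diagonal.
\end{proposition}

\begin{proof}
Since $\D^{\rm b}(\modu\Lambda)=\thick T$, the total $\Ext$ between two simple modules
is finite dimensional. So the stalks of $\Lambda$ have finite global dimension, and
$T$ is a compact generator of the unbounded derived category. Let $A=\End(T)$.
A simple $A$-module corresponds to a complex $G$ such that $\RG(G\otimes E)$ is finite
dimensional for all perfect complexes $E$ on $Y$. Such a $G$ is bounded and coherent
\cite{BV}, so it lies in $\thick T$. Thus $A$ has finite global dimension and
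$\D(\Lambda)$ is cellular.

Choose $M\in\modu\Lambda$ whose generic stalk is the simple module. Then
$\mathcal{R}=\RsHom_\Lambda(M,M)$ is a perfect complex of rank one on $Y$, and
$\mathcal{R}\otimes-=\RsHom_\Lambda(M,M\otimes-)$ factors through $\D(\Lambda)$.
So $[\Delta_*\mathcal{R}]$ lies in the image of $K_0(Y)\otimes K_0(Y)$.
This image is a subring, and $[\mathcal{R}]$ is a unit of $K_0(Y)$. The assertion follows.
\end{proof}

For $Y=X\times\P^m\times\P^n$ the direct image of $\O_{\Delta_Y}$ on $X\times X$ is
$\O_{\Delta_X}$. Hence (c) implies (a).

\subsection{A criterion for the existence of a tilting bundle}

\begin{proposition}\label{criterion}
Let $\Lambda$ be a good algebra on $Y$ such that $\Q(\Lambda)$ is exceptional. Then
$\Lambda\boxtimes\O_{\P^n}$ has a tilting bundle for all large $n$.
\end{proposition}

We write $\D^{\le c}$ for the complexes with cohomology in degrees $\le c$, and
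$\D_{\ge c}$ for those which are locally isomorphic to bounded complexes of projectives
in degrees $\ge c$. Both classes are closed under extensions, and
$\D^{\le0}\cap\D_{\ge0}$ consists of the locally projective modules.
The next lemma is an instance of gluing of silting objects, compare \cite{AI,Bo}.

\begin{lemma}\label{silting}
Let $\D(\Lambda)=\langle E_1,\ldots,E_s,\thick F\rangle$, where the $E_i$ are
exceptional and $F$ is locally projective with $\Ext^{>0}(F,F)=0$. Suppose that
$E_i\in\D^{\le0}$, and that there are $E_i^\vee\in\D_{\ge0}$ with
$\RHom(E_i^\vee,F)=0$ and $\RHom(E_i^\vee,E_j)=k^{\delta_{ij}}$.
Then $\Lambda$ has a tilting bundle.
\end{lemma}

\begin{proof}
By descending induction let $P'$ be locally projective with $\Ext^{>0}(P',P')=0$ and
$\thick P'=\langle E_{i+1},\ldots,E_s,\thick F\rangle$. The cone $C$ of the non-zero
map $E_i^\vee\to E_i$ is left orthogonal to $E_1,\ldots,E_i$, so it lies in
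$\thick P'\simeq\mathsf{K}^{\rm b}(\add P')$. Truncation gives a triangle
$C'\to C\to C''$, where $C'$ and $C''$ are complexes over $\add P'$ in degrees $\ge0$
and $\le-1$. For $P=\fib(E_i\to C'')$ we have triangles
\[C''[-1]\to P\to E_i,\qquad E_i^\vee\to P\to C'.\]
The first gives $P\in\D^{\le0}$, $\Ext^{>0}(P',P)=0$ and $\RHom(E_i^\vee,P)=k$.
The second then gives $P\in\D_{\ge0}$ and $\Ext^{>0}(P,P'\oplus P)=0$.
Continue with $P'\oplus P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $M_1,\ldots,M_s$ be a full exceptional collection in $\Q(\Lambda)$. Choose
$M_a^\vee$ with $\RHom(M_a^\vee,\Lambda)=0$ and $\RHom(M_a^\vee,M_b)=k^{\delta_{ab}}$,
and choose $c$ with $M_a\in\D^{\le c}$ and $M_a^\vee\in\D_{\ge-c}$ for all $a$.
Let $n\ge2c$.

For $G\in\D(\Lambda\boxtimes\O_{\P^n})$ let $G_i\in\D(\Lambda)$ be the direct image of
$G\otimes\O_{\P^n}(-i)$, and put
\[\U_i^h:=\{G\mid G_{i+u}\in\D^{\le h+u-1}\mbox{ for all }u\ge1\}.\]
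This class is closed under extensions and contains $\D^{\le h}\boxtimes\O(i)$.
For $G\in\U_i^h$ the Koszul complex gives $G_i\in\D^{\le h}$. Hence
$\U_i^h\subset\U_{i-1}^h$, and by iteration $\U_i^h\subset\D^{\le h}$. Moreover
$G'=\cone(G_i\boxtimes\O(i)\to G)$ lies in $\U_{i-1}^{h-1}$, because $G'_i=0$ and
$G'_{i+u}\in\D^{\le h+u-1}$ for $u\ge1$.

Let $H_i$ be a line bundle on $Y$ and $F_i=(\Lambda\otimes H_i)\boxtimes\O(i)$.
The left mutation $\mathbb{L}_iG$ of $G$ through $\thick F_i$ is an extension of $G'$ by
\[\big(H_i\otimes\tau_\Lambda(H_i^{-1}\otimes G_i)\big)\boxtimes\O(i).\]
If $H_i^{-1}$ is sufficiently ample, the first factor lies in $\D^{\le h-1}$ by Serre's
theorems. Thus
\begin{equation}\label{gain}
G\in\U_i^h\ \Longrightarrow\ \mathbb{L}_iG\in\U_{i-1}^{h-1}
\qquad\mbox{if $H_i^{-1}$ is sufficiently ample for $G$.}
\end{equation}

Choose $H_n,H_{n-1},\ldots,H_0$ in this order, each sufficiently negative, and put
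\[E_{j,a}:=\mathbb{L}_0\cdots\mathbb{L}_{j-1}\big((M_a\otimes H_j)\boxtimes\O(j)\big)[c-j].\]
Only finitely many conditions arise for each $H_i$. So we can ensure that
$F=\bigoplus_iF_i$ has no higher self-extensions, and by \eqref{gain} that
$E_{j,a}\in\D^{\le0}$. The $E_{j,a}$ in lexicographic order, followed by $\thick F$,
form a semiorthogonal decomposition, as they are obtained by mutation from Beilinson's.

By Bott's formula $\O(j)^\vee:=(\bigwedge^{n-j}T_{\P^n})(j)[j-n]$ satisfies
$\RHom(\O(j)^\vee,\O(i))=k^{\delta_{ij}}$ for $0\le i,j\le n$. Therefore
\[E_{j,a}^\vee:=\big((M_a^\vee\otimes H_j)\boxtimes\O(j)^\vee\big)[c-j]\]
is left orthogonal to $F$, and these objects are dual to the $E_{j,a}$. They lie in
$\D_{\ge n-2c}\subset\D_{\ge0}$, so Lemma \ref{silting} applies.
\end{proof}

It remains to construct a good order on $X\times\P^m$ whose acyclic part is exceptional.

\section{Coherent algebras obtained from contractions}\label{contractions}

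\subsection{Directed algebras resolving the diagonal}

\begin{proposition}\label{directed}
Let $\Gamma$ be a smooth coherent algebra such that $\CC=\D(\Gamma)$ is cellular. Then
there are a directed algebra $B$ and a locally projective $\Gamma$-module $T$ with a
right $B$-action such that $q=T\otimes_B-\colon\D(B)\to\CC$ is a localization.
\end{proposition}

\begin{proof}
Call a \emph{model} a category $\DD$ with a full exceptional collection, together with
a functor $q\colon\DD\to\CC$ that sends the collection to locally projective modules.
To \emph{adjoin} a locally projective module $E$ means to form the model
$\langle e,\DD\rangle$, where $e$ is exceptional, $q(e)=E$ and
$\RHom(e,x)=\RHom(E,qx)$ for $x\in\DD$. If $q$ is a localization with left adjoint
$\ell$, then it remains one: the cone of $e\to\ell E$ generates the left orthogonal of
$\DD$ and is killed by $q$.

\emph{Step 1: there are a model and a functor $s\colon\CC\to\DD$ with $qs\simeq\id$.}
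Every object of $\CC$ is a bounded complex of locally projective modules. So $\id$ is
obtained from $0$ by finitely many operations
$\Phi\mapsto\cone(E\otimes\RHom(F,-)\to\Phi)$ with $E$ locally projective.
Suppose $\Phi=qs$. By Yoneda's lemma the transformation is given by a map
$E\to qsF$. After adjoining $E$ it lifts to $e\to sF$, and we replace $s$ by
$\cone(e\otimes\RHom(F,-)\to s)$.

\emph{Step 2: there is a model for which $q$ is a localization.}
This is a form of the Mather trick. Let $r$ and $s'$ be the right adjoints of $q$ and
$s$. The counit $ss'\to\id$ gives $\eta\colon s'=qss'\to q$. Let $W\colon\DD\to\DD$ be
the pushout of $\id\leftarrow ss'\xrightarrow{s\eta}sq$. Then $qW$ is the pushout of
$\eta$ with itself, and we have the fold map $\theta\colon qW\to q$. Define
$q'\colon\G(W)\to\CC$ by sending $(a,b,Wb\to a)$ to the pushout of
$qb\xleftarrow{\theta}qWb\to qa$. The objects $(x,0)$ and $(Wx,x)$, for $x$ in the
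collection, form a full exceptional collection, and both are sent to $qx$.
So we have a model.

Let $\varepsilon\colon qr\to\id$ be the counit and $\Psi$ its fibre. The right adjoint
of $q'$ is $r'=(r,r,\psi)$, where $\psi\colon Wr\to r$ is adjoint to
$\varepsilon\circ\theta r$. Hence $q'r'$ is the pushout of
$qr\xleftarrow{\theta r}qWr\xrightarrow{q\psi}qr$. The composite
$\varepsilon\circ\eta r\colon s'r\to\id$ is invertible because $qs\simeq\id$. So the
fibre of $qWr\to\id$ is $\Psi\oplus\Psi$. On fibres $\theta r$ induces $(1,1)$.
The map $q\psi$ induces $(1,0)$, since on the second copy of $qr$ it factors through
$\varepsilon$. These two rows form an invertible matrix, so $q'r'\to\id$ is invertible.

\emph{Step 3: we may also assume $\Ext^{>0}(x_i,x_j)=0$ for the collection
$x_1,x_2,\ldots$.} Otherwise let $u$ be the largest index with
$\Ext^{>0}(x_u,x_j)\ne0$ for some $j$, and let $h$ be the largest degree which occurs
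for this $u$. Adjoin $E=\Gamma\otimes H^{-1}$ for a line bundle $H$ so ample that
$\Ext^{>0}(E,qx_j)=0$ and $E\otimes\Hom(E,qx_j)\to qx_j$ is surjective for all $j$. Put
$x_i'=\fib(e\otimes\Hom(e,x_i)\to x_i)$. Then $x_1',\ldots,x_u',e,x_{u+1},\ldots$ is a
full exceptional collection with locally projective images. The complexes
$\RHom(e,x_j)$ and $\RHom(x_u',e)$ are concentrated in degree $0$, and
$\RHom(x_u',x_j)$ lies in degrees $\le h-1$ for $j>u$. So $(u,h)$ decreases
lexicographically.

\emph{Step 4: passage to an algebra.} Now $\DD$ is the category of perfect modules over
a directed dg algebra $\mathcal{B}$. Taking a minimal model, we may assume that
$\mathcal{B}$ is finite dimensional and lies in degrees $[-a,0]$, with
$e_i\mathcal{B}e_i=k$ and $e_i\mathcal{B}e_j=0$ for $i>j$. Choose $n_i\ge0$ with
$n_i\ge n_j+a$ for $i<j$. Consider the abelian category of finite dimensional dg modules
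$M$ with $e_iM$ in degrees $[-n_i,0]$, with closed morphisms of degree $0$.
For $-n_i\le p\le0$ the functor $M\mapsto e_iM^p$ is represented by an object $P_{i,p}$.
Here $P_{i,0}=\mathcal{B}e_i$, and for $p<0$ the object $P_{i,p}$ is a shift of the cone
of the identity of $\mathcal{B}e_i$. These objects form a projective generator whose
endomorphism algebra $B$ is directed.

Let $\omega\colon\D(B)\to\DD$ be the totalization. Its left adjoint sends
$\mathcal{B}e_i$ to the complex $P_{i,0}\to P_{i,-1}\to\cdots\to P_{i,-n_i}$, which
totalizes to $\mathcal{B}e_i$. So $\omega$ is a localization. The localization $q\omega$
sends $B$ to a locally projective module $T$, and hence equals $T\otimes_B-$.
\end{proof}

In this situation let $\ell$ and $r=\RHom(T,-)$ be the adjoints of $q$, and let
$\KK=\ker q$. We have $\D(B)=\langle\KK,\ell\CC\rangle$. Define $g\colon\KK\to\CC$ by
$\RHom(g\kappa,G)=\RHom(\kappa,\ell G[1])$. Then
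\begin{equation}\label{B glued}
\D(B)\simeq\G(g),\qquad q(G,\kappa)=G,\qquad\ell G=(G,0).
\end{equation}

\subsection{Contracting sections}

Let $S$ be a smooth projective variety, and let $\Gamma$ be an algebra on $S$ with
$(B,T)$ as in Proposition \ref{directed}. Let $L$ be a very ample line bundle with
$\Ext^{>0}_\Gamma(T,T\otimes L^u)=0$ for all $u\ge1$. Suppose given
\begin{itemize}
\item an iterated projective bundle $p\colon R\to S$ with disjoint sections
$i_j\colon S\simeq S_j\subset R$, $1\le j\le b$, whose conormal bundles are direct sums
of copies of $L$;
\item a morphism $\pi\colon R\to Z$ to a projective variety, such that $S_j$ is the
set-theoretic fibre over a point $z_j$ and all other fibres are finite.
\end{itemize}
Let $\widetilde{\CC}$ be the category of tuples $(F,M_1,\ldots,M_b)$ with
$F\in\D(p^*\Gamma)$ and $M_j\in\D(B)$, together with isomorphisms $i_j^*F\simeq qM_j$.
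By \eqref{B glued},
\begin{equation}\label{C glued}
\widetilde{\CC}\simeq\G\big((i_{j!}g)_j\colon\KK^b\to\D(p^*\Gamma)\big),
\end{equation}
where $i_{j!}$ is the left adjoint of $i_j^*$.

\begin{proposition}\label{contraction}
There are a smooth coherent algebra $\Lambda$ on $Z$ and a $Z$-linear equivalence
$\D(\Lambda)\simeq\widetilde{\CC}$ sending $\Lambda$ to $P=(p^*T,B,\ldots,B)$. The
component $M_j$ is given by $B\otimes_\Lambda-$ for an algebra homomorphism
$\Lambda\to B$, where $B$ is placed at $z_j$.
\end{proposition}

\begin{proof}
The sheaf of morphisms from $P$ to $(F,M_j)$, relative to $Z$, is
\[\Pi(F,M_j)=\fib\Big(\pi_*\RsHom(p^*T,F)\oplus\bigoplus_jM_j\to\bigoplus_jr(i_j^*F)\Big),\]
where the $j$-th summands are placed at $z_j$. If $I$ is the ideal of $\bigcup_jS_j$,
we get a triangle
\begin{equation}\label{Pi}
\pi_*\RsHom(p^*T,I\otimes F)\to\Pi(F,M_j)\to\bigoplus_jM_j.
\end{equation}
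For $u\ge1$ the sheaf $I^u/I^{u+1}$ is a sum of copies of $L^u$ on each $S_j$. By the
choice of $L$ and the theorem on formal functions, the first term of \eqref{Pi} is a
sheaf when $F=p^*T$. So $\Lambda:=\Pi(P)$ is a coherent algebra. Restricting
endomorphisms of $P$ to $M_j=B$ gives $\Lambda\to B$.

Let $U\subset Z$ be an affine open set containing exactly one $z_j$. Form the analogue of
$\widetilde{\CC}$ over $U$ from the unbounded derived categories. The formula for $\Pi$
shows that $P$ is compact there, and we claim that it is a generator.
Suppose $\Pi(F,M)=0$. The algebra $B$ acts on $P$, so \eqref{Pi} is a triangle of
$B$-modules, and
\[M\simeq r\big(p_*(I\otimes F)\big)[1].\]
Since $r$ is fully faithful, $M\to rqM=r(i_j^*F)$ is invertible. Hence
$\RHom(p^*T,F)=0$. Now $\thick T$ contains all $\Gamma\otimes L^u$, and $p^*L$ is ample on
$\pi^{-1}(U)$ because it is ample on the fibres of $\pi$. Thus $F=0$ and $M=0$.
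If $U$ contains no $z_j$, only the last argument is needed.

So $\Pi$ is an equivalence between the unbounded categories over each such $U$, and hence
over $Z$. Perfect $\Lambda$-complexes correspond to objects of $\widetilde{\CC}$.
Conversely, objects of $\widetilde{\CC}$ are compact, so they give perfect complexes.
By \eqref{C glued} the algebra $\Lambda$ is smooth. The functors $M_j$ and
$B\otimes_\Lambda-$ preserve colimits and agree on $\Lambda$, so they coincide.
\end{proof}

\subsection{A surplus of complements}\label{surplus section}

From now on $X$ has decomposable diagonal and dimension $d>0$; for a point,
Theorem \ref{main} is trivial. Apply Proposition \ref{directed} to $\O_X$, and let
$B,T,q,\ell,\KK,g$ refer to this case.

The Hochschild homology of $X$ is a summand of that of $B$, so it is concentrated in
degree $0$. It contains $H^i(X,\O_X)$ as a summand in degree $-i$. Hence $\O_X$ is good.
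We write
\[\Q_X=\Q(\O_X),\qquad\tau=\tau_{\O_X}.\]
After twisting $T$ by an ample line bundle we may assume that $T$ is globally generated
and $H^{>0}(T)=0$. We then adjoin $\O_X$, which preserves these properties and keeps $B$
a directed algebra. Now $\ell\O_X$ is an indecomposable projective $B$-module, so its
right orthogonal is exceptional. Lemma \ref{sorting}, applied to
$\D(\O_X)=\langle\Q_X,\O_X\rangle$ and \eqref{B glued}, identifies this orthogonal with
$\G(\tau g)$. Thus
\begin{equation}\label{cancel}
\G(g)\ \mbox{ and }\ \G(\tau g)\ \mbox{ are exceptional.}
\end{equation}

\begin{proposition}\label{surplus}
For each $t\ge1$ there are a good algebra $\Lambda'$ on some $\P^m$, a homomorphism
$\Lambda'\to B'$ to a directed algebra placed at a point $z\in\P^m$, and a functor
$\delta\colon\D(B')\to\KK^t$ such that
\[\delta(B'\otimes_{\Lambda'}-)\colon\Q(\Lambda')\to\KK^t\]
is a localization with exceptional kernel. The algebra $H^0(\Lambda')$ is directed.
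\end{proposition}

\begin{proof}
We apply Proposition \ref{contraction} twice.

\emph{The first contraction.} Put $b=2d+2+t$. Choose $L$ on $X$ as above, sections
$s_0,\ldots,s_d$ of $L$ without common zeros, and $f\in H^0(\P^1,\O(b))$ with simple
zeros $w_1,\ldots,w_b$. Over $X\times\P^1$, consider the bundle of lines in
$(L^{-1})^{\oplus(d+1)}\oplus\O_{\P^1}(-b)$, with fibre coordinates
$y_0,\ldots,y_d,y_\infty$ and tautological bundle $\O(-1)$. Let
\[R=\{s_0y_0+\cdots+s_dy_d=fy_\infty\}.\]
This is a $\P^d$-bundle over $X\times\P^1$. The zero scheme of $(y_0,\ldots,y_d)$ in $R$
is the disjoint union of $b$ sections $S_j$ of $p\colon R\to X$, lying over the $w_j$.
It has the expected codimension, and $y_\infty$ trivializes $\O(1)$ along it. So each
$S_j$ has conormal bundle $L^{\oplus(d+1)}$.

The sections in $y_iH^0(L)$ and $y_\infty H^0(\O_{\P^1}(b))$ generate $\O(1)$. Together
with the projection to $\P^1$ they define $\pi\colon R\to Z=\P^{m'}\times\P^1$.
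It contracts each $S_j$. It is injective elsewhere, because $y_iH^0(L)$ determines the
point of $X$ where $y_i\ne0$. We obtain a smooth algebra $\Lambda_Z$ on $Z$ with
\[\D(\Lambda_Z)\simeq\G\big((i_{j!}g)_j\colon\KK^b\to\D(\O_R)\big).\]
Forgetting all but the last $t$ components in $\KK^b$ is a localization
$\delta_0\colon\D(\Lambda_Z)\to\KK^t$. Its kernel is the gluing of $\D(\O_R)$ with the
first $2d+2$ copies of $\KK$.

By the projective bundle formula and the dual decomposition, $\D(\O_R)$ decomposes into
$2d+2$ copies of $\D(\O_X)$ with projections $\pr_a=p_*(L_a^{-1}\otimes-)$, for certain
line bundles $L_a$. The functor $i_{a!}$ differs from $i_{a*}$ by a line bundle and a
shift, so $\pr_ai_{a!}$ is an autoequivalence of $\D(\O_X)$. By Lemma \ref{sorting},
$\ker\delta_0$ decomposes into $2d+2$ copies of $\G(g)$. So it is exceptional by
\eqref{cancel}.

\emph{The second contraction.} As a component of $\D(B)$ the category $\KK$ is cellular.
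Hence $\D(\Lambda_Z)$ is cellular, and Proposition \ref{directed} gives $B',T',q',r'$ for
$\Lambda_Z$. For a sufficiently ample $L'$ on $Z$, let $p\colon R'\to Z$ be the bundle of
lines in $\O\oplus L'^{-1}$, let $i$ be its section with conormal bundle $L'$, and let
$R'\to\P^m$ be the map onto the projective cone. Proposition \ref{contraction} gives
$\Lambda'$ on $\P^m$. For an object $(F,M)$ we have
\[\RG(F,M)=\fib\big(r'(p_*F)\oplus M\to r'(i^*F)\big).\]
Taking $(F,M)=(p^*T',B')$ gives $\RG(\Lambda')=B'$, so $\Lambda'$ is good.
As in the proof of Proposition \ref{contraction}, an acyclic object has
$M\simeq r'q'M$. So $(F,M)$ is acyclic if and only if $M=r'(i^*F)$ and $p_*F=0$. The
latter means that $F=p^*G\otimes\O(-1)$ for some $G\in\D(\Lambda_Z)$. Therefore
\[q'(B'\otimes_{\Lambda'}-)\colon\Q(\Lambda')\to\D(\Lambda_Z),\qquad(F,M)\mapsto i^*F,\]
is an equivalence. Put $\delta=\delta_0q'$.
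\end{proof}

\section{Construction of the order}\label{construction}

The algebra $\Lambda'$ can meet $X$ only in a point, whereas $g$ takes values in complexes
on all of $X$. We first construct an algebra on $X$ for which $\tau g$ is induced from a
single point.

\subsection{An algebra on $X$}

Let $B_1,B_2$ be copies of $B$ and $C=B_1\times B_2$. Let $\Sigma_v$ be the simple right
$B$-module at a vertex $v$, and let $J$ be the set of pairs $(i,v)$ with $i\in\{1,2\}$.
Define right $\O_X\otimes C$-modules
\[V_{(i,v)}:=T\oplus(\O_X\otimes\Sigma_v),\]
where $C$ acts on $T$ through $B_{3-i}$ and on $\Sigma_v$ through $B_i$. Put
$V=\bigoplus_{j\in J}V_j$ and
\[\Omega:=\begin{bmatrix}\prod_{j\in J}\O_X&V\\0&\O_X\otimes C\end{bmatrix}.\]
This algebra is good. Fix $x\in X$ and define
\[\sigma\colon\D(C)\to\Q(\Omega),\qquad\sigma(M)=\tau_\Omega(0,\O_x\otimes M).\]

\begin{lemma}\label{point}
The category $\Q(\Omega)$ has a semiorthogonal decomposition into $t=2|J|$ copies of
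$\Q_X$ with the following property. For each $a$ there is a functor
$\iota_a\colon\D(B)\to\D(C)$ with $\pr_a\sigma\iota_a\simeq\tau q$.
\end{lemma}

\begin{proof}
By \eqref{triangular} we have $\Q(\Omega)=\G(\gamma)$ with
$\gamma=(\tau(V_j\otimes_C-))_j\colon\Q(\O_X\otimes C)\to\Q_X^J$. Let $\gamma'$ be the
right adjoint of $\gamma$. The objects $(F,\gamma'F)$ and the objects $(0,G)$ form a
semiorthogonal decomposition, with projections $(F,G)\mapsto F$ and
$(F,G)\mapsto\fib(G\to\gamma'F)$. Refine it by the vertices of $C$, using the dual
decomposition. We obtain $2|J|$ copies of $\Q_X$ with projections
\[(F,G)\mapsto F_j,\qquad(F,G)\mapsto e_j\fib(G\to\gamma'F)\qquad(j\in J),\]
where $e_{(i,v)}\in B_i$ is the idempotent at $v$.

Let $M\in\D(B_1)$. The ideal sheaf $I_x$ is acyclic, and $(V\otimes_CM,\O_X\otimes M)$
lies in $\thick\Omega$. So there is a triangle
\[(0,I_x\otimes M)\to(\tau(V\otimes_CM),0)[1]\to\sigma(M).\]
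Write $\sigma(M)=(F,G)$. Then $G$ has no $B_2$-component, and
\[F_{(2,v)}=\tau qM[1],\qquad F_{(1,v)}=\tau\big(\O_X\otimes(\Sigma_v\otimes_BM)\big)[1]=0.\]
On $B_2$-components the functor $\gamma_{(2,v)}$ is $\Sigma_v\otimes_B-$, whose right
adjoint is $\Hom_k(\Sigma_v,-)$. Hence $e_{(2,v)}\gamma'F=F_{(2,v)}$. Thus both projections
with index $(2,v)$ send $\sigma(M)$ to a shift of $\tau qM$, functorially in $M$. For
these we let $\iota_a$ be the corresponding shift of the inclusion of $\D(B_1)$.
The indices $(1,v)$ are symmetric.
\end{proof}

\subsection{Cancellation}

Take $\Lambda',B',z,\delta$ from Proposition \ref{surplus} for this $t$, and put
$Y=X\times\P^m$. We place $\Omega$ on $X\times\{z\}$ and $\Lambda'$ on $\{x\}\times\P^m$.
Consider
\[\varphi=(\iota_a\ell g)_a\colon\KK^t\to\D(C).\]
The functor $\varphi\delta\colon\D(B')\to\D(C)$ is given by a bounded complex $U$ of finite
dimensional bimodules.

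To replace $U$ by a single bimodule, let $A_0$ be the radical square zero algebra of a long
linearly oriented quiver of type $A$. Complexes in a fixed range of degrees are right
$A_0$-modules. The simple left module $\Sigma$ at the last vertex has a projective
resolution which involves each vertex once, so $U\otimes_{A_0}\Sigma$ is a shift of the
complex $U$. Put $E=B'\otimes A_0$, placed at $(x,z)$, and
\[\Theta:=\begin{bmatrix}\Omega&(0,\O_x\otimes U)&0\\0&E&B'\otimes\Sigma\\0&0&\Lambda'\end{bmatrix}.\]
This is a good algebra on $Y$, supported on a proper closed subset.

\begin{proposition}\label{Theta}
The category $\Q(\Theta)$ is exceptional.
\end{proposition}

\begin{proof}
Let $\Theta_0$ be the upper left $2\times2$ block. Since $\Q(E)=0$, we have
$\Q(\Theta_0)=\Q(\Omega)$. For $M\in\D(E)$ the object $((0,\O_x\otimes U)\otimes_EM,M)$
lies in $\thick\Theta_0$, so $\tau_{\Theta_0}(0,M)=\sigma(U\otimes_EM)[1]$. Therefore
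\eqref{triangular} gives
\[\Q(\Theta)\simeq\G\big(\sigma\varphi\delta(B'\otimes_{\Lambda'}-)\colon\Q(\Lambda')\to\Q(\Omega)\big).\]
By Proposition \ref{surplus} this category has a localization onto $\G(\sigma\varphi)$
with exceptional kernel. By Lemmas \ref{sorting} and \ref{point}, $\G(\sigma\varphi)$
decomposes into $t$ copies of $\G(\tau q\ell g)=\G(\tau g)$. Now use \eqref{cancel}.
\end{proof}

\subsection{Passage to an order}

Single out one index $j\in J$. This writes $\Theta$ in the form
\[\Theta=\begin{bmatrix}\O_{X\times\{z\}}&N_0\\0&\Gamma\end{bmatrix},\qquad N_0=V_j,\]
where $\Gamma$ is good. By \eqref{triangular}, $\Q(\Theta)=\G(\gamma_0)$ for
$\gamma_0=\tau(N_0\otimes_\Gamma-)$. We want to replace $\O_{X\times\{z\}}$ by $\O_Y$ and
$N_0$ by a faithful module. Using the projection $\Theta\to\Gamma$, form the good algebra
\[\Xi:=\begin{bmatrix}\Theta&\Gamma\\0&\Gamma\end{bmatrix}.\]
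Its first row is a faithful projective right $\Xi$-module. Let $N_1$ be a twist of this
row by an ample line bundle, such that $N_1$ is globally generated and $H^{>0}(N_1)=0$.
Let $\Xi$ act on $N_0$ through its lower right entry. Put
\[\Xi':=\Xi^{m+1},\qquad N:=(N_0\oplus N_1)^{m+1},\qquad
\Lambda^\triangle:=\begin{bmatrix}\O_Y&N\\0&\Xi'\end{bmatrix}.\]
Then $N$ is a faithful $\Xi'$-module. It is a globally generated torsion sheaf with
$H^{>0}(N)=0$. In particular $\Lambda^\triangle$ is good, and $H^0(\Lambda^\triangle)$ is
directed.

\begin{lemma}\label{Lambda triangle}
The category $\Q(\Lambda^\triangle)$ is exceptional.
\end{lemma}

\begin{proof}
Taking the $\Theta$-components is a localization
$\Q(\Lambda^\triangle)\to\Q(\Theta)^{m+1}$. Its left adjoint sends $G$ to
$(\tau_{\O_Y}(N\otimes(G,0)),(G,0))$. The target is exceptional by
Proposition \ref{Theta}. The functor $N_1\otimes_\Xi-$ vanishes on modules with zero
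$\Theta$-component. So the kernel is the gluing of $\Q(\O_Y)$ with $m+1$ copies of
$\Q(\Gamma)$, each along $\tau_{\O_Y}(N_0\otimes_\Gamma-)$.

The line bundles $\O_{\P^m}(a)$, $0\le a\le m$, form an exceptional collection on $Y$. Let
$\Q'$ be its right orthogonal. Then $\Q(\O_Y)$ decomposes into $\Q'$, followed by $m$
exceptional objects. The projection to $\Q'$ sends $F\boxtimes\O_z$ to
$\tau F\boxtimes\O_z$. By the dual decomposition, $\Q'$ decomposes into $m+1$ copies of
$\Q_X$, with projections $G\mapsto p_*(G\otimes\O_{\P^m}(-a))$, where $p\colon Y\to X$.
Each of them sends $\tau F\boxtimes\O_z$ to $\tau F$. By Lemma \ref{sorting} the kernel
decomposes into $m$ exceptional objects and $m+1$ copies of $\G(\gamma_0)=\Q(\Theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (a) implies (b)]
Let $\mathcal{V}=H^0(N)\otimes\O_Y$, and let $\mathcal{N}$ be the kernel of the surjection
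$\mathcal{V}\to N$. Let $P_0=(\O_Y,0)$ and $P_1=(N,\Xi')$ be the columns of
$\Lambda^\triangle$, and put
\[P:=\fib(\mathcal{V}\otimes P_0\to P_1).\]
We have
\[\RsHom(P_0,P_0)=\O_Y,\qquad\RsHom(P_0,P)=\mathcal{N},\qquad\RsHom(P,P_0)=\mathcal{V}^\vee.\]
Since $N$ is faithful, $\Xi'\to\mathcal{V}^\vee\otimes N$ is injective, and
$\RsHom(P,P_1)$ is its cokernel. Consequently $\RsHom(P,P)$ is the sheaf $\mathcal{E}$ of
those endomorphisms of $\mathcal{V}$ which preserve $\mathcal{N}$ and act on $N$ by an
element of $\Xi'$. So the derived sheaf of endomorphisms of $P_0\oplus P$ is
\[\Lambda:=\begin{bmatrix}\O_Y&\mathcal{N}\\\mathcal{V}^\vee&\mathcal{E}\end{bmatrix}
\subset\mathscr{E}nd(\O_Y\oplus\mathcal{V}).\]
The inclusion is an equality outside the support of $N$. Thus $\Lambda$ is an order on $Y$.

As $\mathcal{V}$ is trivial, $\thick(P_0\oplus P)=\thick\Lambda^\triangle$. So
$\RsHom(P_0\oplus P,-)$ is an equivalence $\D(\Lambda^\triangle)\simeq\D(\Lambda)$ which
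identifies $\thick\Lambda^\triangle$ with $\thick\Lambda$. The sheaf $\mathcal{N}$ is
acyclic, and $\mathcal{E}$ is an extension of $\Xi'$ by
$\mathcal{V}^\vee\otimes\mathcal{N}$. Hence $H^{>0}(\Lambda)=0$, and $H^0(\Lambda)$ is
derived equivalent to the directed algebra $H^0(\Lambda^\triangle)$. Therefore $\Lambda$ is
good, and $\Q(\Lambda)\simeq\Q(\Lambda^\triangle)$ is exceptional by
Lemma \ref{Lambda triangle}.

By Proposition \ref{criterion}, the order $\Lambda\boxtimes\O_{\P^n}$ on
$X\times\P^m\times\P^n$ has a tilting bundle for large $n$. It has a full exceptional
collection because $\Q(\Lambda)$ and $\thick\Lambda$ are exceptional.
\end{proof}

\section{Examples}\label{examples}

Here $k=\mathbb{C}$. Let $S$ be a smooth projective surface with $p_g=q=0$,
$H_1(S,\mathbb{Z})=0$ and $CH_0(S)=\mathbb{Z}$. Its Picard group is torsion-free, so by
\cite[Propositions 2.2 and 2.3]{GO} its integral Chow motive is a sum of powers of the
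Lefschetz motive. The Chow group of $S\times S$ is then generated by exterior products, and
it surjects onto the associated graded group of $K_0(S\times S)$. Hence $S$ has
decomposable diagonal. This property passes to products.

\begin{example}
The Barlow surface $S$ is simply connected and of general type with $p_g=q=0$, and
$CH_0(S)=\mathbb{Z}$ by \cite{Vo}. For every $u\ge1$, Theorem \ref{main} gives an order with
a tilting bundle and a full exceptional collection on some $S^u\times\P^m\times\P^n$. The
maximal rationally connected quotient of this variety is $S^u$. This proves
Theorem \ref{intro2}(a).
\end{example}

\begin{example}
Let $p_1,\ldots,p_s\ge2$ be pairwise coprime weights. Logarithmic transforms of these
multiplicities along smooth fibres of a rational elliptic surface give a projective
elliptic surface $S\to\P^1$ with $p_g=q=0$ and
\[\pi_1(S)=\langle\gamma_1,\ldots,\gamma_s\mid
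\gamma_1^{p_1}=\cdots=\gamma_s^{p_s}=\gamma_1\cdots\gamma_s=1\rangle,\]
see \cite{Do}. This is the orbifold fundamental group of the weighted projective line of
type $(p_1,\ldots,p_s)$. It is perfect because the weights are pairwise coprime, and
$CH_0(S)=\mathbb{Z}$ by \cite{BKL}. So some $S\times\P^m\times\P^n$ carries an order with a
tilting bundle and a full exceptional collection. Its fundamental group is infinite when
$\sum_i(1-1/p_i)\ge2$. The weights $(2,3,7)$ give Theorem \ref{intro2}(b).
\end{example}

\begin{example}
Let $S$ be an Enriques surface. A decomposable diagonal would make $K_0(S)$ a direct summand
of $K_0(B)$, which is free. But $[\omega_S]-[\O_S]$ is a non-zero torsion element. So by
Theorem \ref{main} no order on any $S\times\P^m\times\P^n$ has a tilting object, although all
Hodge numbers $h^{p,q}(S)$ with $p\ne q$ vanish.
\end{example}

\end{document}
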